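\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Oc}{\mathcal O}
\newcommand{\Cc}{\mathcal C}
\newcommand{\mf}{\mathfrak m}
\newcommand{\Cb}{\mathbf C}
\newcommand{\Qb}{\mathbf Q}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[The lifting theorem for derivations]{A short proof of the lifting
theorem for derivations along tamely ramified morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of K\"allstr\"om's description of the vector fields
  that lift along a generically separably algebraic, tamely ramified morphism
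  from a Krull scheme to a Noetherian scheme. The proof rests on Nakayama's
  lemma and a formula for logarithmic derivatives. It uses no completion,
  henselisation or coefficient ring, and it needs no assumption on absolute
  ramification. Two examples show that the theorem is false as originally
  stated, so we add two conditions, neither of which can be omitted. Both hold
  automatically for morphisms of finite type in characteristic zero, and in
  any characteristic for flat morphisms and for birational or quasi-finite
  morphisms of finite type.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\pi:X/S\to Y/S$ be a dominant morphism from a Krull scheme to an integral
Noetherian scheme, and suppose that the extension $L/K$ of function fields is
separably algebraic. The sheaf $T_{X/S}$ of vector fields on $X$ embeds in the
sheaf $T_{X/S\to Y/S}$ of $S$-derivations $\pi^{-1}\Oc_Y\to\Oc_X$. The quotient
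$\Cc_{X/Y}$ is the critical module, its support $C_\pi$ is the critical locus,
and the closure $D_\pi$ of $\pi(C_\pi)$ is the discriminant. In \cite{K} the
set $C_\pi$ is taken to be a finite union of prime divisors. We retain only the
consequence $D_\pi\ne Y$.

Write $C^1$ for the set of points of height $1$ in $C_\pi$. A point $c\in C^1$
determines local rings
\[
  A=\Oc_{Y,\pi(c)}\ \subset\ V=R\cap K\ \subset\ R=\Oc_{X,c}
\]
and the normalised valuation $\nu=\nu_c$ of $R$. We call $\pi$ \emph{tamely
ramified} if, at each $c\in C^1$, the residue field extension $k_R/k_A$ is
separable and
\begin{equation}\tag{$T$}\label{tame}
  \nu(x)\text{ is not divisible by }p=\operatorname{char}k_A
  \quad\text{for all }x\in\mf_A\setminus\mf_A^2 .
\end{equation}
This is what \cite[Def.~1.5.5]{K} requires at these points, with the
characteristic understood to be the residue characteristic, as in the proofs
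given there.

We compare three subsheaves of $T_{Y/S}$. The sheaf $T^\pi_{Y/S}$ consists of
the vector fields that lift to $X$, and $T_{Y/S}(I)$ of those that preserve an
ideal $I$. The sheaf $T_{Y/S}(\log^\pi J)$ consists of those $\partial$ for
which $\nu_c(\partial f)\ge\nu_c(f)$ whenever $c\in C^1$ lies over the domain
of $\partial$ and $f\in J_{\pi(c)}$.

K\"allstr\"om's lifting theorem \cite[Th.~1 and Th.~2.2.1]{K} asserts
$(L_1)$--$(L_3)$ below for tamely ramified $\pi$, with a further tameness
assumption on $Y$ in unequal characteristic. \emph{In that generality the
statement is false.} All three assertions fail in Example~\ref{arc}, which is
birational and of characteristic $0$. Assertion $(L_1)$ fails in
Example~\ref{plane}, a polynomial map of affine planes in characteristic $p$.
The following conditions on $c\in C^1$ exclude these two phenomena.
\begin{enumerate}
\item[$(H_1)$] If $k_R/k_A$ is algebraic, then $\Cc_{X/Y,c}$ is a torsion
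  $R$-module.
\item[$(H_2)$] The algebraic extension $k_R/k_V$ is separable.
\end{enumerate}

\begin{thmintro}\label{main}
  Let $\pi:X/S\to Y/S$ be as above and tamely ramified, and assume $(H_1)$ and
  $(H_2)$ at each point of $C^1$. Let $I_{C_\pi}$ and $I_{D_\pi}$ be the
  reduced ideals of $C_\pi$ and $D_\pi$. Then:
  \begin{enumerate}
  \item[$(L_1)$] $T^\pi_{Y/S}=T_{Y/S}(\log^\pi J)$ for every defining ideal $J$
    of $D_\pi$.
  \item[$(L_2)$] If $k_c/k_{\pi(c)}$ is algebraic for all $c\in C^1$, then
    $T^\pi_{Y/S}=T_{Y/S}(I_{D_\pi})$.
  \item[$(L_3)$] $\pi^{-1}(T^\pi_{Y/S})\subset T_{X/S}(I_{C_\pi})$.
  \end{enumerate}
  Condition $(H_2)$ is needed only for the inclusion $\supset$ in $(L_1)$. For
  $(L_1)$ and $(L_3)$, condition $(H_1)$ is needed only at points of residue
  characteristic $0$.
\end{thmintro}

Apart from these two conditions, the full generality of \cite{K} is kept. The
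scheme $X$ need not be Noetherian, $Y$ need not be normal or excellent, and
$L/K$ may be infinite. The extra assumption in unequal characteristic is
removed. Corollary~\ref{auto} lists the cases mentioned in the abstract, where
the original statement is recovered unchanged. When $Y/S$ is locally of finite
type, $(H_1)$ is necessary as well as sufficient for the equality in $(L_2)$
(Prop.~\ref{hyp}). We do not claim that $(H_2)$ is necessary for each
individual morphism.

The subject goes back to Zariski \cite[\S5, Th.~2]{Z}, who lifted to a tame
finite cover the derivations that annihilate a uniformiser at each branch
divisor. Scheja and Storch \cite{SS} obtained $(L_2)$ over $\Qb$ under a
finiteness assumption on the module spanned by the values of the derivation (we
rely on the account of their work in \cite{K}). Condition $(H_1)$ is an
assumption of the same kind. The proof in \cite{K} completes $A$ and $R$ and
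then treats two cases, one with coefficient fields and one with $p$-rings and
Eisenstein equations. The inclusion $\supset$ in $(L_1)$ can also be deduced
from the vanishing of logarithmic differentials in tame extensions of valued
fields. That vanishing is proved in \cite[Prop.~3.2]{H} by strict henselisation
and reduction to radical extensions. It concerns $R/V$ alone, and does not give
the remaining assertions for a general $A$.

Our proof derives all the inclusions from a single relation,
$\delta(R)\subset R+R\,\delta(t)$, where $t$ is a uniformiser. A derivation
satisfying it either lowers no value, or lowers by one fixed amount every value
not divisible by $p$. Each of the three sheaves above is then identified by
ruling out the second alternative.

Several ingredients are not ours. The reduction to height $1$, the ring $V$ and
the use of an element of least value in $\mf_A$ are taken from \cite{K}.
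Lemma~\ref{nak} adapts the standard argument that $dt$ generates the
differentials of a residually separable finite extension of discrete valuation
rings. A related comparison of orders, for divisorial valuations of complex
function fields, appears in \cite[App.~C.1]{GHX}. The characteristic $0$ part
of Lemma~\ref{nonlog} is l'H\^opital's rule, used in the manner of Rosenlicht
\cite{R}. No result of these papers is used in the proofs.

\bigskip\noindent
\emph{Standard notions.} A derivation $K\to L$ extends uniquely to $L$, so all
derivations are regarded as derivations of $L$. A Krull ring is the
intersection of its localisations at the primes of height $1$, these are
discrete valuation rings, and a non-zero element lies in only finitely many
such primes \cite[\S12]{M}. The integral closure of a discrete valuation ring
in a finite separable extension is a finite module and a Dedekind ring
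\cite[Ch.~I, \S4]{Se}, so the valuation rings containing it are its
localisations. Finally, since $L/K$ is algebraic, $V$ is a discrete valuation
ring, $\mf_A\neq0$, and $k_R/k_V$ is algebraic. (Divide an algebraic equation
over $K$ by a coefficient of least value.)

\section{Critical points, bounded derivations and logarithmic derivations}

In \S\ref{s:bounded}, \S\ref{s:log} and \S\ref{s:local} we work with one
inclusion $A\subset V\subset R$ as above, where $k_R/k_A$ is separable and
\eqref{tame} holds. We let $t$ be any uniformiser of $R$. A derivation $\delta$
is \emph{bounded} if $t^N\delta(R)\subset R$ for some $N$. It is
\emph{logarithmic on} a subset $E\subset L$ if $\delta f\in fR$ for all
$f\in E$. A derivation that is logarithmic on $L$ preserves $R$ and $\mf_R$.

\subsection{Points of height one}

\begin{lemma}\label{krull}
  \begin{enumerate}[label=(\arabic*)]
  \item A section of $T_{X/S\to Y/S}$ over an open set $U$ belongs to $T_{X/S}$
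    if and only if it preserves $\Oc_{X,c}$ for all $c\in C^1\cap U$.
  \item $C^1$ is dense in $C_\pi$.
  \item For $c\in C^1$, a germ in $T_{X/S\to Y/S,c}$ belongs to $T_{X/S,c}$ if
    and only if it preserves $\Oc_{X,c}$. Hence $\Cc_{X/Y,c}$ is a torsion
    module if and only if all these germs are bounded.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1): By the definition of $C_\pi$, the section preserves the local rings at
  the other points of height $1$ in $U$, and $X$ is Krull.

  (2): By (1), an open set that misses $C^1$ misses $C_\pi$.

  (3): As $D_\pi\ne Y$, some non-zero function near $c$ vanishes on $C_\pi$. It
  has locally finitely many prime divisors, so $c$ has a neighbourhood
  containing no other point of $C^1$. Apply (1).
\end{proof}

\subsection{Bounded derivations}\label{s:bounded}

\begin{lemma}\label{nak}
  Let $B$ be one of the rings $A$, $V$, and assume that $k_R/k_B$ is separably
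  algebraic. Let $\delta$ be a derivation with $\delta(B)\subset R$, and if
  $B\ne V$ assume that $\delta$ is bounded. Then
  \begin{equation}\tag{$*$}\label{star}
    \delta(R)\subset R+R\,\delta(t).
  \end{equation}
\end{lemma}

\begin{proof}
  Fix $f\in R$. Put $R'=R$ if $B\neq V$, and $R'=R\cap K(t,f)$ if $B=V$. The
  $R$-module $M=R+R\,\delta(R')$ is finitely generated. In the first case this
  is boundedness. In the second it follows from the Leibniz rule, since $R'$ is
  a localisation of a finite $V$-algebra.

  Given $r\in R'$, lift the minimal polynomial of its residue over $k_B$ to a
  polynomial $P\in B[Z]$. Then $P'(r)$ is a unit and $P(r)=tb$ with $b\in R'$.
  Writing $P^\delta$ for $P$ with $\delta$ applied to its coefficients, we get
  \[
    P'(r)\,\delta r=-P^\delta(r)+b\,\delta t+t\,\delta b\ \in\ R+R\,\delta t+tM .
  \]
  Thus $M=R+R\,\delta t+tM$, and Nakayama's lemma gives
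  $\delta f\in M=R+R\,\delta t$.
\end{proof}

\subsection{Logarithmic derivations}\label{s:log}

\begin{lemma}\label{euler}
  Suppose that $\delta$ satisfies \eqref{star} and is not logarithmic on $L$.
  Then $h=\delta t/t$ has negative value, and
  \begin{equation}\label{formula}
    \frac{\delta f}{f}\in h\,\bigl(\nu(f)+tR\bigr)\qquad(f\in L^\times).
  \end{equation}
  In particular, $\nu(\delta f)=\nu(f)+\nu(h)<\nu(f)$ whenever $p\nmid\nu(f)$.
\end{lemma}

\begin{proof}
  Write $f=ut^n$ with $u\in R^\times$. By \eqref{star},
  $\delta f/f-nh=\delta u/u\in R+thR$. If $h$ were in $R$, then $\delta$ would
  be logarithmic on $L$. So $\nu(h)<0$, and $R+thR=thR$.
\end{proof}

\section{Liftable derivations of tamely ramified morphisms}

\subsection{The case of a discrete valuation ring}\label{s:local}

\begin{thm}\label{local}
  Let $\partial$ be a derivation with $\partial(A)\subset A$.
  \begin{enumerate}[label=(\arabic*)]
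  \item If $k_R/k_V$ is separable and $\partial$ is logarithmic on a non-zero
    ideal of $A$, then $\partial$ is logarithmic on $L$.
  \item If $k_R/k_A$ is algebraic, and $\partial$ is bounded and preserves a
    non-zero proper radical ideal of $A$, then $\partial$ is logarithmic on $L$.
  \item If $\partial$ preserves $R$ and is not logarithmic on $L$, then
    $k_R/k_A$ is algebraic, and every bounded derivation $\delta$ with
    $\delta(A)\subset R$ preserves $R$. When $p>0$, the word ``bounded'' may be
    omitted.
  \end{enumerate}
\end{thm}

Fix $x\in\mf_A$ of least value. Then $x\notin\mf_A^2$, so $p\nmid\nu(x)$ by
\eqref{tame}.

\begin{lemma}\label{nonlog}
  Suppose that $\partial$ preserves $A$, satisfies \eqref{star}, and is not
  logarithmic on $L$. Then $\partial x$ is a unit, $k_V=k_A$, and $\partial$
  preserves no non-zero proper radical ideal of $A$. If $p>0$, then $A=V$.
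\end{lemma}

\begin{proof}
  By Lemma~\ref{euler}, $\nu(\partial x)=\nu(xh)<\nu(x)$. Since
  $\partial x\in A$, the choice of $x$ forces $\partial x\in A^\times$ and
  $xh\in R^\times$.

  Let $p=0$. Then $\partial$ lowers the value of every non-zero element of
  $\mf_A$, so it preserves no non-zero proper ideal. Write a unit of $V$ as
  $f/g$, where $f,g\in A$ have the same value. If this value is positive,
  \eqref{formula} shows that $\partial f,\partial g\in A$ have a smaller common
  value and that $\partial f/\partial g\equiv f/g \pmod{\mf_R}$. Repeating, we
  reach a quotient of units of $A$. Hence $k_V=k_A$.

  Let $p>0$. It suffices to prove $\mf_A=xA$. For then $A$ is a discrete
  valuation ring, so $A=V$, and its only non-zero proper radical ideal $\mf_A$
  is not preserved. If $\mf_A\neq xA$, the set
  $E=\mf_A\setminus(xA+\mf_A^2)$ is non-empty by Nakayama's lemma. For $y\in E$
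  put
  \[
    y_1=\nu(y)\,y\,\partial x-\nu(x)\,x\,\partial y
       =xy\Bigl(\nu(y)\frac{\partial x}{x}-\nu(x)\frac{\partial y}{y}\Bigr).
  \]
  The first expression shows $y_1\in E$, because $\nu(y)\,\partial x$ is a unit
  of $A$ by \eqref{tame}. The second, with \eqref{formula}, shows
  $y_1\in xyh\,tR=ytR$. Hence $E$ contains an element $y$ with
  $\nu(y)>p\,\nu(x)$. Then $y+x^p\in\mf_A\setminus\mf_A^2$ has value
  $p\,\nu(x)$, contrary to \eqref{tame}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
  (1): Every element of $K^\times$ is a quotient of two elements of the ideal,
  so $\partial$ is logarithmic on $K$, and $\partial(V)\subset R$.
  Lemma~\ref{nak} with $B=V$ gives \eqref{star}. As $\nu(\partial x)\ge\nu(x)$,
  Lemma~\ref{euler} shows that $\partial$ is logarithmic on $L$.

  (2): Lemma~\ref{nak} with $B=A$ gives \eqref{star}. Apply Lemma~\ref{nonlog}.

  (3): Here \eqref{star} holds trivially. By Lemma~\ref{nonlog}, $k_A=k_V$, so
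  $k_R/k_A$ is algebraic. Also $\partial x$ is a unit, while
  $\partial(t^2R)\subset tR$, so $x$ is a uniformiser of $R$. Lemma~\ref{nak}
  with $B=A$ and $t=x$ gives $\delta(R)\subset R+R\,\delta x=R$. If $p>0$, then
  $A=V$ and that lemma does not require boundedness.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Let $\partial$ be a section of $T_{Y/S}$ over an open set $W$. We show that
membership in each of the sheaves in $(L_1)$ and $(L_2)$ is equivalent to the
condition
\begin{equation}\label{all}
  \partial\text{ is logarithmic on }L\text{ at every }c\in C^1\cap\pi^{-1}(W).
\end{equation}

Assume \eqref{all}. Clearly $\partial\in T_{Y/S}(\log^\pi J)$, and $\partial$
lifts by Lemma~\ref{krull}(1). By Lemma~\ref{krull}(2), both $I_{C_\pi}$ and
$I_{D_\pi}$ consist of the functions with positive value at the points of $C^1$
over their domain. So $\partial$ preserves both ideals.

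Conversely, fix $c\in C^1\cap\pi^{-1}(W)$. The stalks of $J$ and $I_{D_\pi}$ at
$\pi(c)$ are proper ideals of $A$, and they are non-zero since $D_\pi\ne Y$.

If $\partial\in T_{Y/S}(\log^\pi J)$, then $(H_2)$ and Theorem~\ref{local}(1)
show that $\partial$ is logarithmic on $L$.

If $\partial\in T_{Y/S}(I_{D_\pi})$ and $k_R/k_A$ is algebraic, then $\partial$
is bounded by $(H_1)$, so it is logarithmic on $L$ by Theorem~\ref{local}(2).

If $\partial\in T^\pi_{Y/S}$ were not logarithmic on $L$, then by
Theorem~\ref{local}(3), together with $(H_1)$ when $p=0$, every germ in
$T_{X/S\to Y/S,c}$ would preserve $R$. Lemma~\ref{krull}(3) would give
$\Cc_{X/Y,c}=0$, contrary to $c\in C_\pi$.

This proves $(L_1)$ and $(L_2)$. It also proves $(L_3)$, since liftable vector
fields satisfy \eqref{all}. The last two assertions of the theorem record where
the hypotheses were used. \qed

\subsection{The two hypotheses}

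\begin{prop}\label{hyp}
  Let $\pi$ be tamely ramified and $c\in C^1$.
  \begin{enumerate}[label=(\arabic*)]
  \item $(H_1)$ holds if $R$ or $V$ is essentially of finite type over $A$.
  \item $(H_2)$ holds if $p=0$, if $k_R/k_A$ is algebraic, if $K=L$, or if
    $A=V$.
  \item If $Y/S$ is locally of finite type and
    $T_{Y/S}(I_{D_\pi})\subset T^\pi_{Y/S}$, then $(H_1)$ holds.
  \end{enumerate}
\end{prop}

\begin{proof}
  (1): Let $k_R/k_A$ be algebraic and $\delta(A)\subset R$. Clearing the
  denominators of the derivatives of finitely many generators, we find $N$ such
  that $t^N\delta$ maps $R$, respectively $V$, into $R$. In the second case
  apply Lemma~\ref{nak} to $t^N\delta$ with $B=V$. In both cases $\delta$ is
  bounded.

  (2): This is immediate, as $k_R/k_A$ is separable.

  (3): Let $W$ be an affine neighbourhood of $\pi(c)$, and let
  $0\ne g\in I_{D_\pi}(W)$. As $\Omega_{Y/S}$ is coherent, every $S$-derivation
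  of $L$ is an $L$-linear combination of elements of $g\,T_{Y/S}(W)$. These
  preserve $I_{D_\pi}$, hence $R$, so the combination is bounded.
\end{proof}

\begin{cor}\label{auto}
  For tamely ramified $\pi$, assertions $(L_1)$--$(L_3)$ hold without further
  hypotheses in each of the following cases:
  \begin{enumerate}[label=(\arabic*)]
  \item $\pi$ is locally of finite type and $Y$ is a $\Qb$-scheme.
  \item $\pi$ is locally of finite type, and birational or locally
    quasi-finite.
  \item $\pi$ is flat.
  \item $\pi$ is integral and $Y$ is normal.
  \end{enumerate}
\end{cor}

\begin{proof}
  Apply Proposition~\ref{hyp}, noting that $A=V$ in the last two cases. In (3),
  faithful flatness gives $bR\cap A=bA$ for all $b\in A$. In (4), the
  going-down theorem shows that the normal ring $A$ has dimension $1$.
\end{proof}

\section{Examples}

Both examples satisfy all the hypotheses of \cite[Th.~1]{K}. In both, $S$ is
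the spectrum of an algebraically closed field, $Y$ is the affine plane, and
$C_\pi$ is a prime divisor.

\subsection{A transcendental arc}

The valuation below is a classical one. Valuation rings preserved by a
derivation are studied by Lequain in \cite{L}.

\begin{example}\label{arc}
  Let $Y=\Spec\Cb[x,y]$, and embed $K=\Cb(x,y)$ in $\Cb((x))$ by
  $y\mapsto e^x$. Then $R=K\cap\Cb[[x]]$ is a discrete valuation ring with
  residue field $\Cb$. The morphism $X=\Spec R\to Y$ is birational and tamely
  ramified, and $(H_2)$ holds. The elements
  \[
    g_n=x^{-n}\Bigl(y-\sum_{i<n}\frac{x^i}{i!}\Bigr)
  \]
  are units of $R$, and $\partial_y g_n=x^{-n}$. So the closed point of $X$ is
  critical and $(H_1)$ fails there. The generic point is open and not critical,
  so $D_\pi$ is the point $(0,1)$.

  The vector field $\partial=\partial_x+y\partial_y$ is the restriction of
  $d/dx$ to $K$, so it preserves $R$ and is liftable. But $\partial x=1$. Taking
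  $J=I_{D_\pi}=(x,y-1)$, we see that $(L_1)$, $(L_2)$ and $(L_3)$ all fail. The
  opposite inclusion in $(L_2)$ fails too, since $x\partial_y$ preserves
  $I_{D_\pi}$ and sends $g_2$ to $1/x$.

  The step of \cite{K} that breaks down is \cite[Lemma~2.1.2]{K}, which claims
  a lower bound for $\nu(\partial f/f)$ for every derivation of $A$. Here
  $\nu(\partial_yg_n/g_n)=-n$. The proof of that lemma assumes that every
  element of $A$ is a unit times a monomial in fixed generators of $\mf_A$.
\end{example}

\subsection{Maps of affine planes}

\begin{example}\label{plane}
  Let $k$ be algebraically closed of characteristic $p>0$, and define
  $\pi:\Spec k[x,z]\to\Spec k[x,y]$ by
  \[
    y=xz^p-x^2z .
  \]
  The Jacobian is $-x^2$, so $\pi$ is \'etale away from the line $x=0$, which
  is contracted to the origin. Let $c$ be the generic point of this line. If
  $f\in k[x,y]$ has lowest homogeneous part $f_n$, of degree $n$, then
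  $f\equiv x^nf_n(1,z^p)\pmod{x^{n+1}}$. Hence $\nu(f)$ is the order of $f$ at
  the origin. All elements of $\mf_A\setminus\mf_A^2$ therefore have value $1$,
  and $k_R=k(z)$ is separable over $k_A=k$. So $\pi$ is tamely ramified, and
  $(H_1)$ holds.

  The vector field $\partial=x\partial_y$ does not lower orders at the origin,
  so it is logarithmic on $K$. However, differentiating the equation for $y$
  gives $\partial z=-1/x$. Thus $C_\pi$ is the line $x=0$, the field $\partial$
  does not lift, and $(L_1)$ fails.

  Here $k_V=k(z^p)$, so $(H_2)$ fails. The proof of \cite[Th.~2.1.1(4)]{K}
  takes for granted that $R/V$ inherits tameness from $R/A$.
\end{example}

\begin{remark}
  In the definition of $T_{Y/S}(\log^\pi J)$ the inequality must be imposed on
  all elements of $J$. Testing an arbitrary set of generators, as is suggested
  in \cite[\S1.3]{K}, is not enough. For the map of complex planes given by
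  $y=x^2z$, the field $x\partial_y$ lowers the value of neither generator of
  $J=(x,x+y)$, but it sends $z$ to $1/x$.
\end{remark}

\begin{thebibliography}{GHX}

\bibitem[GHX]{GHX} B.~Guo, L.~Hou and S.-Y.~Xie,
  \emph{Entire curves on surfaces of log general type},
  arXiv:2612.24584.

\bibitem[H]{H} K.~H\"ubner,
  \emph{Logarithmic differentials on discretely ringed adic spaces},
  arXiv:2009.14128.

\bibitem[K]{K} R.~K\"allstr\"om,
  \emph{Liftable derivations for generically separably algebraic morphisms of
  schemes}, Trans. Amer. Math. Soc. \textbf{361} (2009), 495--523.
  Statements and numbering are cited from arXiv:math/0604559.

\bibitem[L]{L} Y.~Lequain,
  \emph{Differential simplicity and extensions of a derivation},
  Pacific J. Math. \textbf{46} (1973), no.~1.

\bibitem[M]{M} H.~Matsumura,
  \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[R]{R} M.~Rosenlicht,
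  \emph{Differential valuations},
  Pacific J. Math. \textbf{86} (1980), 301--319.

\bibitem[SS]{SS} G.~Scheja and U.~Storch,
  \emph{Fortsetzung von Derivationen},
  J. Algebra \textbf{54} (1978), 353--365.

\bibitem[Se]{Se} J.-P.~Serre,
  \emph{Local fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem[Z]{Z} O.~Zariski,
  \emph{Studies in equisingularity. I. Equivalent singularities of plane
  algebroid curves}, Amer. J. Math. \textbf{87} (1965), 507--536.

\end{thebibliography}

\end{document}
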